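\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\defi}[1]{\emph{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\Baff}{{\mathcal{B}_{\mathit{aff}}}}
\newcommand{\Binf}{{\mathcal{B}_\infty}}
\newcommand{\B}{{\mathcal{B}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
}

\begin{document}

\title{Lattice points, discriminants and families of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodin proved that the critical values at infinity vary continuously in a
family of Newton non-degenerate polynomials in two complex variables whose
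generic fibers have the same Euler characteristic. We give a short proof.
A count of lattice points reduces the problem to families of constant degree,
where the critical values at infinity are the roots of a single polynomial
depending continuously on the parameter. The same count reproves Bodin's
theorem on the degree, and brings out one exception to it.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the interval $[0,1]$, or more generally a closed subset of it.
By a \defi{family} $(f_s)_{s\in K}$ we mean a finite sum
$f_s=\sum a_{p,q}(s)x^py^q$ with continuous coefficients
$a_{p,q}\colon K\to\Cc$, such that each $f_s$ has isolated singularities.
We write $\Baff(s)$ for the set of affine critical values of $f_s$,
$\Binf(s)$ for the set of its critical values at infinity, and
$\B(s)=\Baff(s)\cup\Binf(s)$ for its bifurcation set. A generic fiber of $f_s$
has Euler characteristic $1-\mu(s)-\lambda(s)$, where $\mu(s)$ and $\lambda(s)$
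are the affine Milnor number and the Milnor number at infinity. The definitions
are recalled in Section~\ref{sec:tools}.

A multi-valued function $s\mapsto F(s)\subset\Cc$ is \defi{continuous} if, for
each $\sigma\in K$, an open set that meets $F(\sigma)$ also meets $F(s)$ for all
$s$ near $\sigma$. It is \defi{closed} if $s_n\to\sigma$, $c_n\to c\in\Cc$ and
$c_n\in F(s_n)$ imply $c\in F(\sigma)$. Our aim is a short proof of the main
theorem of A.~Bodin's paper \cite{B}, and of its corollary.

\begin{theorem}[Bodin]
\label{th:cont}
In a family of Newton non-degenerate polynomials with $\mu(s)+\lambda(s)$
constant, $s\mapsto\Binf(s)$ is continuous and closed.
\end{theorem}

\begin{corollary}[Bodin]
\label{cor:cont}
In such a family $s\mapsto\B(s)$ is also continuous and closed.
\end{corollary}

The proof in \cite{B} starts from the description of $\Binf$ by N\'emethi and
Zaharia \cite{NZ}, completed by a local study of the value $0$. It then treats
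separately changing and constant Newton polygons, and zero and non-zero
critical values. We need neither this description nor these distinctions.
We first make the degree constant, and then apply the criterion of H\`a \cite{H}
and Krasi\'nski \cite{Kr}: the set $\Binf$ consists of the roots of the leading
coefficient of a discriminant. The degree of that discriminant depends only on
$\deg f_s$ and $\mu(s)+\lambda(s)$. So its leading coefficient is continuous in
$s$, and Theorem~\ref{th:cont} becomes Hurwitz's theorem.

The first step is the following form of \cite[Theorem~3]{B}.

\begin{theorem}
\label{th:deg}
Let $(f_s)$ be a family with $\mu(s)+\lambda(s)$ constant and positive. Suppose
that it has a non-degenerate member $g$ whose Newton polygon $\Gamma_-(g)$
contains every $\Gamma_-(f_s)$. Then the $f_s$ all have the same degree, or they
all have the same leading monomial for one of the two lexicographic orders.
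In both cases $\deg f_s\circ\Phi$ is constant for some $\Phi\in\Aut\Cc^2$.
\end{theorem}

\begin{remark*}
In \cite{B} the support of $f_s$ is taken to be constant for $s\neq0$, so one
may choose $g=f_1$; a common leading monomial then makes the family of
``quasi-constant degree''. Positivity is not assumed there, but it cannot be
omitted: see paragraph~\ref{sec:exc}. This does not affect
Theorem~\ref{th:cont}, which is trivial when $\mu+\lambda=0$.
\end{remark*}

The statement of Theorem~\ref{th:deg} and the automorphism $\Phi$ come from
\cite{B}, where the proof is a case study of disappearing triangles; see also
Pham \cite{P} for analytic families. We replace the case study by Pick's
formula. For families of constant degree depending polynomially or
holomorphically on $s$, the persistence of critical values at infinity was
obtained by local methods in \cite[Lemma~20]{Bo} (with $\mu$ constant) and by
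Siersma and Tib\u ar \cite[\S\S5--6]{ST}. The two lemmas of
Section~\ref{sec:tools} are classical, and we include their proofs; our
contribution is the way they are used. Apart from textbook facts, we quote only
formula \eqref{eq:chi} and Theorem~\ref{th:CN}, both of which concern a single
polynomial.

\section{Tools}
\label{sec:tools}

In this section $f\in\Cc[x,y]$ has isolated singularities, and $f_x,f_y$ are its
partial derivatives.

\subsection{Definitions}

The \defi{Newton polygon} $\Gamma_-(f)$ is the convex hull of the origin and the
exponents of the monomials of $f$. For a face $\gamma$, let $f_\gamma$ be the sum
of the terms of $f$ with exponent in $\gamma$. We call $f$
\defi{non-degenerate} if $f_\gamma$ has no critical point in $(\Cc^*)^2$ whenever
the closed face $\gamma$ avoids the origin. If $\Gamma_-(f)$ has area $S$ and
meets the two axes in segments of lengths $a$ and $b$, the \defi{Newton number}
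is
$$\nu(f)=2S-a-b+1.$$

\subsection{Milnor numbers}

For $c\in\Cc$, let $\mu_c$ be the sum of the Milnor numbers $\mu_z$ of $f$ at the
points $z\in f^{-1}(c)$. Let $\lambda_c\ge0$ be the sum of the Milnor numbers of
the projective closure of $f^{-1}(c)$ at its points at infinity, minus the same
sum for a generic fiber. Then $\mu=\sum_c\mu_c$, $\lambda=\sum_c\lambda_c$, and
$$\Baff=\{c\mid\mu_c>0\},\qquad\Binf=\{c\mid\lambda_c>0\}$$
are finite sets. For every $c$ one has the classical formula
(see \cite{Br,GP})
\begin{equation}
\label{eq:chi}
\chi\big(f^{-1}(c)\big)=1-\mu-\lambda+\mu_c+\lambda_c .
\end{equation}
It shows that $\lambda_c$, like $\mu_c$, is unchanged when $f$ is composed with
an algebraic automorphism of $\Cc^2$.

The link with the Newton polygon is Cassou-Nogu\`es' extension \cite{CN} of
Kouchnirenko's theorem \cite{K}.

\begin{theorem}
\label{th:CN}
One has $\mu+\lambda\le\nu(f)$, with equality if $f$ is non-degenerate.
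\end{theorem}

\subsection{Critical values at infinity}

The next lemma is the criterion of H\`a and Krasi\'nski \cite{H,Kr}, together
with the degree of the discriminant; see also \cite{GP}.

\begin{lemma}
\label{lem:disc}
Suppose that $f$ has degree $d$ and contains the monomial $y^d$. Put
$N=d-1+\mu+\lambda$. Then
$$\Delta(x,c):=\Res_y(f-c,f_y)=\delta(c)\,x^N+(\text{lower powers of }x),$$
where $\delta$ is a non-zero polynomial whose set of roots is $\Binf$.
\end{lemma}

\begin{proof}
Fix $c$. The polynomial $f-c$ is square-free and its leading coefficient in $y$
is a constant. Hence it is prime to $f_y$, and $\deg_x\Delta(x,c)$ is the sum of
the intersection numbers $(f-c,f_y)_z$ over the points $z\in f^{-1}(c)$.

For such a point $z=(x_0,y_0)$, let $e_z$ be the multiplicity of $y_0$ as a root
of $f(x_0,y)-c$. On each branch of $f_y=0$ at $z$ we have $df=f_x\,dx$, so
$\ord(f-c)=\ord f_x+\ord(x-x_0)$. Adding over the branches, with their
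multiplicities, gives Teissier's formula
$$(f-c,f_y)_z=\mu_z+e_z-1.$$
The projection $x\colon f^{-1}(c)\to\Cc$ has $d$ points in each fiber when $z$ is
counted $e_z$ times, so $\chi(f^{-1}(c))=d-\sum_z(e_z-1)$. With \eqref{eq:chi}
we obtain
$$\deg_x\Delta(x,c)=\mu_c+d-\chi\big(f^{-1}(c)\big)=N-\lambda_c .$$
This equals $N$ for $c\notin\Binf$ and is smaller for $c\in\Binf$.
\end{proof}

\subsection{Lattice points}

Let $i(f)$ be the number of lattice points in the interior of $\Gamma_-(f)$ (zero
if $\Gamma_-(f)$ is a segment). Let $j(f)$ be the number of lattice points of
$\Gamma_-(f)$, interior or not, that lie off the axes. The following identity is
the combinatorial side of the usual computation of the genus and the branches at
infinity from the Newton polygon; compare \cite{Kh,M}.

\begin{lemma}
\label{lem:pick}
$\nu(f)=i(f)+j(f)$.
\end{lemma}

\begin{proof}
If $S>0$, the boundary of $\Gamma_-(f)$ carries $a+b+1$ lattice points on the
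axes and $j-i$ others. Pick's formula reads $2S=2i+(a+b+1+j-i)-2$, as required.
If $S=0$, then $f$ is a polynomial in one monomial. Having isolated
singularities, it is an affine function of $x$, $y$ or $xy$, and both sides equal
$0$, $0$ or $1$ respectively.
\end{proof}

\section{Constancy of the degree}
\label{sec:deg}

\subsection{Proof of Theorem~\ref{th:deg}}

Put $Q=\Gamma_-(g)$ and $d=\deg g$, and let $P=\Gamma_-(f_s)\subset Q$ for an
arbitrary $s$. Theorem~\ref{th:CN} gives
$\nu(f_s)\ge\mu(s)+\lambda(s)=\nu(g)$. But $i(f_s)\le i(g)$ and
$j(f_s)\le j(g)$, so by Lemma~\ref{lem:pick} both are equalities:
\begin{enumerate}
\item[(a)] every lattice point of $Q$ off the axes lies in $P$;
\item[(b)] every interior lattice point of $Q$ is interior to $P$.
\end{enumerate}
Moreover $Q$ does contain a lattice point off the axes, because $\nu(g)>0$.

If one such point has degree $d$, then by (a) every $f_s$ has degree $d$, and we
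take $\Phi=\mathrm{id}$. Assume that none has. After exchanging $x$ and $y$ if
necessary, we then have $(0,d)\in Q$. Let $(p,q)$ be the lexicographically
greatest point of $Q$: first $p$ is maximal, then $q$. It is a vertex, and
$p\ge1$. We claim that $(p,q)\in P$.

If $q\ge1$, this is (a). If $q=0$, then $(p,0)$ is the only point of $Q$ with
abscissa at least $p$; since $Q$ has a lattice point off the axes, $p\ge2$. Also
$p<d$, for otherwise $Q$ would contain the point $(d-1,1)$, which has degree $d$
and is off the axes. Therefore $(p-1,1)$ is interior to the triangle with
vertices $(0,0)$, $(p,0)$, $(0,d)$, and so to $Q$. By (b) it is interior to $P$.
Thus $P$ has a vertex with abscissa greater than $p-1$, which can only be
$(p,0)$. The claim is proved.

As $P\subset Q$, the claim shows that $x^py^q$ is the leading monomial of every
$f_s$. Let $\Phi(x,y)=(x+y^\ell,y)$ with $\ell>d$. It turns $x^{p'}y^{q'}$ into a
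polynomial of degree $\ell p'+q'$, and on the lattice points of $Q$ this integer
increases strictly with the lexicographic order. Hence
$\deg f_s\circ\Phi=\ell p+q$ for all $s$.
\qed

\subsection{Exceptional case}
\label{sec:exc}

This paragraph is not used in the sequel. Keep the hypotheses of
Theorem~\ref{th:deg}, but with $\mu+\lambda=0$. Then $Q$ has no lattice point off
the axes, so up to exchanging the variables $f_s=\alpha(s)x+h_s(y)$. If $\alpha$
never vanishes, or if $\deg g=1$, the conclusion of the theorem still holds.
In the remaining case some $f_\sigma$ is an affine function of $y$ while
$\deg g\ge2$, and both alternatives fail.

An example, taken from a component of Nagata's automorphism, is
$$f_s=y+sy^2+s^2x,\qquad s\in[0,1].$$
All these polynomials are non-degenerate, with $\mu=\lambda=0$. Given
$\Phi=(u,v)\in\Aut\Cc^2$, put $e=\max(\deg u,2\deg v)$. The part of degree $e$ of
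$f_s\circ\Phi$ is $s(A+sB)$, where $A$ and $B$, the parts of degree $e$ of $v^2$
and $u$, are not both zero. So $f_s\circ\Phi$ has degree $e$ for small $s>0$,
whereas $f_0\circ\Phi=v$ has smaller degree. Such families must therefore be
excluded from \cite[Theorem~3]{B}.

\section{Continuity of the critical values}
\label{sec:cont}

\subsection{Reduction to constant degree}

We make this reduction for Theorem~\ref{th:cont} and Corollary~\ref{cor:cont} at
once. If $\mu+\lambda=0$, all the sets $\B(s)$ are empty, so assume
$\mu+\lambda>0$.

Only finitely many polygons $Q$ occur among the $\Gamma_-(f_s)$. For each of them
the set
$$K_Q=\{s\in K\mid\Gamma_-(f_s)\subset Q\}$$
is closed, being defined by the vanishing of some coefficients. Every
$\sigma\in K$ has a neighborhood covered by those $K_Q$ that contain $\sigma$, so
it is enough to check continuity and closedness on each $K_Q$. There
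Theorem~\ref{th:deg} applies. Replacing $f_s$ by $f_s\circ\Phi$ changes none of
$\mu+\lambda$, $\Baff$, $\Binf$, and so we may assume that the degree is a
constant $d$. Non-degeneracy may be lost, but it will not be used again.

\subsection{Proof of Theorem~\ref{th:cont}}

Fix a parameter $\sigma$. After a linear change of coordinates, $y^d$ occurs in
$f_\sigma$, hence in $f_s$ for $s$ near $\sigma$. For these $s$,
Lemma~\ref{lem:disc} gives
$$\Delta_s(x,c)=\delta_s(c)\,x^N+\cdots,\qquad
\Binf(s)=\{c\mid\delta_s(c)=0\},$$
where $N=d-1+\mu(s)+\lambda(s)$ \emph{does not depend on $s$}. Since $\Delta_s$
is a Sylvester determinant of fixed size, its coefficients are continuous in
$s$. Hence $\delta_s$ tends to the non-zero polynomial $\delta_\sigma$, uniformly
on compact sets, as $s\to\sigma$.

By Hurwitz's theorem, any neighborhood of a root of $\delta_\sigma$ contains a
root of $\delta_s$ for $s$ near $\sigma$: this is continuity. If $s_n\to\sigma$,
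$c_n\to c$ and $\delta_{s_n}(c_n)=0$, then $\delta_\sigma(c)=0$: this is
closedness.
\qed

\subsection{Proof of Corollary~\ref{cor:cont}}

An isolated zero of the gradient of $f_\sigma$ has positive local degree, so it
persists under perturbation. Hence $\Baff$ is continuous, and so is $\B$.

For closedness, it remains to consider $s_n\to\sigma$ and critical points
$(x_n,y_n)$ of $f_{s_n}$ whose values $c_n$ tend to some $c\notin\Binf(\sigma)$.
Then $x_n$ is a root of $\Delta_{s_n}(x,c_n)$. These polynomials have bounded
coefficients, and their leading coefficients tend to $\delta_\sigma(c)\ne0$, so
$(x_n)$ is bounded. The same argument applied to $f_{s_n}(x_n,y)-c_n$ bounds
$(y_n)$. Any limit point of $(x_n,y_n)$ is a critical point of $f_\sigma$ with
value $c$, so $c\in\Baff(\sigma)$.
\qed

\begin{remark*}
The last two paragraphs prove Theorem~\ref{th:cont} and Corollary~\ref{cor:cont}
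for every family of constant degree with $\mu+\lambda$ constant, degenerate or
not. When the degree varies, the reduction only requires one non-degenerate
member for each maximal polygon $Q$. In particular, in the setting of \cite{B},
the polynomial $f_0$ may be degenerate.
\end{remark*}

\end{document}
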